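# A short proof of the product–trace estimate for finite semisimple algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Lin and Tang proved a sharpened form of Wan's conjecture on the number of factorizations $g_1\cdots g_r=x$ in a finite semisimple algebra for which $g_1+\dots+g_r$ has prescribed trace. Their key step rests on Katz's determination of the global monodromy groups of Kloosterman sheaves and on the Goursat–Kolchin–Ribet criterion. We prove the same theorem, with the same constants, using neither. The key step becomes a short Euler characteristic argument, valid in every characteristic.

## 1. The theorem

Let $k=\mathbb F_q$ have characteristic $p$, and let
$$B=\prod_{i=1}^s M_{d_i}(E_i),\qquad E_i=\mathbb F_{q^{n_i}}\subset\bar k,\qquad N=\sum_i n_id_i^2,\qquad M=\sum_i n_id_i .$$
The reduced trace of $y=(y_i)\in B$ is $\operatorname{Tr}_B(y)=\sum_i\operatorname{Tr}_{E_i/k}(\operatorname{tr}y_i)$.

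Fix $r\ge2$, $a\in k^\times$, and an element $x=(x_i)\in B^\times$ that is *regular*, meaning that the minimal and characteristic polynomials of each $x_i$ coincide. We count
$$\mathcal N=\#\{(g_1,\dots,g_r)\in(B^\times)^r:\ g_1\cdots g_r=x,\ \operatorname{Tr}_B(g_1+\dots+g_r)=a\}.$$

Let $\lambda$ run over the pairs $(i,P)$, where $P\in E_i[X]$ is a monic irreducible factor of the characteristic polynomial of $x_i$. Let $b_\lambda$ be the multiplicity of this factor and $\xi_\lambda\in\bar k^\times$ one of its roots. Put $L_\lambda=E_i(\xi_\lambda)$ and $f_\lambda=[L_\lambda:k]$, so that $\sum_\lambda f_\lambda b_\lambda=M$. Set
$$R=\prod_\lambda\binom{b_\lambda+r-1}{b_\lambda}^{f_\lambda},\qquad A=\frac{(r-1)(N-M)}2,\qquad \varepsilon=(-1)^{(r-1)\sum_i d_i}.$$

A *selection* $Z$ is a choice, for each $\lambda$ and each $0\le h<f_\lambda$, of a multiset of $b_\lambda$ solutions $z\in\bar k$ of $z^r=\xi_\lambda^{q^h}$. Let $\Sigma(Z)$ be the sum of all $M$ chosen elements, and put
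$$m=\#\{Z:\ r\,\Sigma(Z)=a\}.$$
If $p\mid r$, then $m=0$. If $p\nmid r$, there are exactly $R$ selections.

**Theorem** (Guo–Lin–Tang [GLT, Theorem 1.5]).
$$\left|\mathcal N-\frac{|B^\times|^{r-1}}q+\frac{\varepsilon q^A}q\right|\le(R-m-1)\,q^{\frac{(r-1)N-1}2}.$$

For $B=\mathbb F_{q^n}$ this is [GLT, Theorem 1.3]:
$$\left|\mathcal N-\frac{(q^n-1)^{r-1}+(-1)^r}q\right|\le(r^n-m-1)\,q^{\frac{(r-1)n-1}2},$$
where $m$ counts the tuples $(z_0,\dots,z_{n-1})$ with $z_h^r=x^{q^h}$ and $r\sum_h z_h=a$.

Since $R\le r^M$ and $A-1\le((r-1)N-1)/2$, the theorem also gives
$$\left|\mathcal N-\frac{|B^\times|^{r-1}}q\right|\le r^Mq^{\frac{(r-1)N-1}2}.$$
This is Wan's conjecture [W, Conjecture 4.3], in the corrected form stated in [GLT].

### Earlier work

For $B=k$, the estimate with constant $r-1$ is due to Moisio and Wan [MW]. To my knowledge, the only previous proof of the general theorem is that of [GLT].

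That proof expresses the error term as a sum of Frobenius traces of a sheaf on $\mathbb G_m$. Its key step is the vanishing of $H^2_c$ of this sheaf. For $p\nmid r$, this is obtained by the usual method for sums of products of trace functions (see [FKM]), which has three ingredients:

- Katz's theorem that the geometric monodromy group of the Kloosterman sheaf is $\mathrm{SL}_r$, $\mathrm{Sp}_r$, $\mathrm{SO}_r$ or $G_2$ [K, Theorem 11.1];
- a classification of the isomorphisms, up to twist, among the multiplicative translates of that sheaf and their duals;
- the Goursat–Kolchin–Ribet criterion.

### What is new

Only the proof is new. It differs from that of [GLT] in three ways.

1. The lemma of §3 replaces all three ingredients above. It uses no algebraic groups, and not even the irreducibility of the Kloosterman sheaf. Coincidences among the eigenvalues of $x$ play no role.
2. We work on $\mathbb A^1$ instead of $\mathbb G_m$. The secondary term $\varepsilon q^{A-1}$ is then the term $t=0$ of the sum, and the $-1$ in the constant comes from the one-dimensional stalk at $0$. This removes a second vanishing statement, the boundary exact sequence, and the construction of a Frobenius eigenvector.
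3. A change of variable replaces the ramification theory of inseparable extensions used when $p\mid r$.

The Fourier reduction, the tensor-induced sheaf and the computation at infinity follow [GLT] and are proved again below. No result of [GLT] is assumed, and every result we quote is also an input of that paper.

The principle behind the lemma is classical: a nontrivial irreducible lisse sheaf on $\mathbb A^1_{\bar k}$ cannot have all its slopes below $1$. Arguments of this kind appear, for example, in the work of Katz and Tiep on hypergeometric sheaves [KT].

## 2. Quoted results

Sheaves are constructible $\overline{\mathbb Q}_\ell$-sheaves with $\ell\ne p$, and we fix an identification $\overline{\mathbb Q}_\ell\cong\mathbb C$. We write $\mathrm{Fr}_{L,y}$ for the geometric Frobenius at an $L$-point $y$, and $[\varphi(t)]^*$ for pullback along $t\mapsto\varphi(t)$.

Fix a nontrivial character $\psi_0$ of $\mathbb F_p$. Put $\psi_L=\psi_0\circ\operatorname{Tr}_{L/\mathbb F_p}$ and $\psi=\psi_k$. Then $\psi(y^p)=\psi(y)$ for $y\in k$.

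Let $\pi=\pi_1(\mathbb G_{m,\bar k})$, let $I_0$ be the inertia group at $0$, and let $P_\infty$ be the wild inertia group at $\infty$. A sheaf that is lisse on $\mathbb G_m$ gives a representation of $\pi$ on its geometric generic stalk.

### Slopes

We use the following facts from [K, Chapter 1]. Slopes, also called breaks, are always taken at $\infty$. Their sum, with multiplicities, is the Swan conductor. The part of slope $0$ is the space of $P_\infty$-invariants.

An upper bound on all slopes is preserved by tensor products, duals, subquotients, and the pullbacks $[\xi t]^*$ with $\xi\ne0$. For $p\nmid n$, the pullback $[t^n]^*$ multiplies slopes by $n$.

For $c\in\bar k$, let $\mathcal L_c$ be the Artin–Schreier sheaf $\mathcal L_{\psi(ct)}$. It is lisse of rank one on $\mathbb A^1$, and $\mathcal L_c\otimes\mathcal L_{c'}\cong\mathcal L_{c+c'}$. For $c\ne0$ it has slope $1$ and defines a character of $\pi$ of order $p$.

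### Cohomology of the affine line

Call a sheaf $\mathcal G$ on $\mathbb A^1$, with geometric generic stalk $V$, *good* if:

- it is lisse on $\mathbb G_m$;
- $I_0$ acts unipotently (hence tamely) on $V$;
- the specialization map $\mathcal G_0\to V$ from the stalk at $0$ is injective.

Lisse sheaves on $\mathbb A^1$ are good. Directly from the definition, goodness is preserved by tensor products, symmetric powers, and the pullbacks $[\xi t^n]^*$ with $\xi\ne0$ and $p\nmid n$.

Suppose that $\mathcal G$ is good and that the coinvariants $V_\pi$ vanish. Then $H^0_c$ and $H^2_c$ of $\mathcal G$ on $\mathbb A^1_{\bar k}$ vanish, and the Grothendieck–Ogg–Shafarevich formula [K, Chapter 2] reads
$$\dim H^1_c(\mathbb A^1_{\bar k},\mathcal G)=\operatorname{Swan}_\infty V-\dim\mathcal G_0. \tag{1}$$
If $\mathcal G$ is moreover defined over $k$ and mixed of weights $\le w$, the trace formula and Deligne's theorem [D2, 3.3.1] give
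$$\Bigl|\sum_{t\in k}\operatorname{tr}(\mathrm{Fr}_{k,t}\mid\mathcal G)\Bigr|\le(\operatorname{Swan}_\infty V-\dim\mathcal G_0)\,q^{\frac{w+1}2}. \tag{2}$$

### The Kloosterman sheaf

Let $\mathcal K$ be the rank $r$ Kloosterman sheaf, extended from $\mathbb G_{m,k}$ to $\mathbb A^1_k$ by direct image. It has the following properties; see [D1, §7] and [K, 4.1.1, 7.4.3, 10.4.5].

**(K1)** On $\mathbb G_m$ it is lisse and pure of weight $r-1$. For every finite extension $L/k$ and $y\in L^\times$,
$$\operatorname{tr}(\mathrm{Fr}_{L,y}\mid\mathcal K)=(-1)^{r-1}\sum_{\substack{u_1,\dots,u_r\in L^\times\\ u_1\cdots u_r=y}}\psi_L(u_1+\dots+u_r).$$

**(K2)** The group $I_0$ acts unipotently, so $\mathcal K$ is good. The stalk $\mathcal K_0$ is a line on which Frobenius acts trivially.

**(K3)** All slopes equal $1/r$. If $p\nmid r$, then $[t^r]^*\mathcal K\cong\bigoplus_{\zeta^r=1}\mathcal L_{r\zeta}$ as representations of $P_\infty$.

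For the last assertion see also [FW, Lemmas 1.2 and 1.4].

### Zelingher's identity

Let $E/k$ be finite and let $y\in\mathrm{GL}_d(E)$ be regular. Write its characteristic polynomial as $\prod_jP_j^{b_j}$, with distinct monic irreducible $P_j\in E[X]$, and let $\eta_j$ be a root of $P_j$. Then
$$\sum_{\substack{g_1,\dots,g_r\in \mathrm{GL}_d(E)\\ g_1\cdots g_r=y}}\psi_E\bigl(\operatorname{tr}(g_1+\dots+g_r)\bigr)=(-1)^{(r-1)d}|E|^{(r-1)\binom d2}\prod_j\operatorname{tr}\bigl(\mathrm{Fr}_{E(\eta_j),\eta_j}\mid\operatorname{Sym}^{b_j}\mathcal K\bigr). \tag{3}$$
This is [Z, Theorem 1.3], combined with the multiplicativity property [Z, Theorem 2.1] due to Carmon and Zelingher.

For $d=1$, identity (3) is just (K1), so [Z] is not needed when $B$ is commutative. In general, (3) only evaluates the individual terms of the sum (6) below. The content of the theorem is the cancellation among those terms.

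## 3. The key lemma

**Lemma.** *Let $\mathcal V$ be a lisse sheaf on $\mathbb G_{m,\bar k}$ on which $I_0$ acts unipotently and whose slopes are all less than $1$. If $p\nmid n$ and $c\in\bar k^\times$, then $[t^n]^*\mathcal V\otimes\mathcal L_c$ has no nonzero $\pi$-coinvariants.*

*Proof.* Let $V$ be the generic stalk of $\mathcal V$. Pullback by $t\mapsto t^n$ amounts to restriction to a subgroup $\pi'\subset\pi$ of index $n$. Suppose that the coinvariants are nonzero. Then there is a nonzero $v\in V^\vee$ on which $\pi'$ acts through the character of $\mathcal L_c$, which has order $p$. So the $\pi$-orbit of $v$ is finite, and $v$ is not fixed.

Hence $\pi$ acts on the span of this orbit through a nontrivial finite group. By Maschke's theorem, the span contains a nontrivial irreducible representation $W$. In particular $W_\pi=0$.

The group $I_0$ acts on $W\subset V^\vee$ by unipotent matrices of finite order, hence trivially. So $W$ defines a lisse sheaf on all of $\mathbb A^1_{\bar k}$. Its slopes are less than $1$, and (1) gives
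$$\dim H^1_c(\mathbb A^1_{\bar k},W)=\operatorname{Swan}_\infty W-\dim W<0,$$
a contradiction. $\square$

## 4. Proof of the theorem

### Step 1. Reduction to a sum over the affine line

For $t\in k$, put
$$T(t)=\prod_\lambda\operatorname{tr}\bigl(\mathrm{Fr}_{L_\lambda,\,t\xi_\lambda}\mid\operatorname{Sym}^{b_\lambda}\mathcal K\bigr).$$
By (K2), $T(0)=1$.

For $t\ne0$, the element $tx$ is regular. It has eigenvalues $t\xi_\lambda$, with the same multiplicities $b_\lambda$ and the same fields $L_\lambda$. Applying (3) to each simple factor of $B$ gives
$$\sum_{g_1\cdots g_r=tx}\psi\bigl(\operatorname{Tr}_B(g_1+\dots+g_r)\bigr)=\varepsilon q^A\,T(t)\qquad(t\in k^\times). \tag{4}$$

By orthogonality of characters,
$$q\,\mathcal N=\sum_{t\in k}\psi(-at)\sum_{g_1\cdots g_r=x}\psi\bigl(\operatorname{Tr}_B(tg_1+\dots+tg_r)\bigr).$$
For $t=0$ the inner sum is $|B^\times|^{r-1}$. For $t\ne0$ it is $\varepsilon q^AT(t^r)$ by (4), since the elements $tg_j$ have product $t^rx$. Adding $\varepsilon q^A=\varepsilon q^AT(0)$ to both sides, we obtain
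$$q\,\mathcal N-|B^\times|^{r-1}+\varepsilon q^A=\varepsilon q^AS,\qquad S=\sum_{t\in k}\psi(-at)\,T(t^r). \tag{5}$$

Write $r=p^er_0$ with $p\nmid r_0$, and put $c=a^{p^e}\ne0$. The map $t\mapsto t^{p^e}$ permutes $k$, and $\psi(-at)=\psi(-ct^{p^e})$. Therefore
$$S=\sum_{t\in k}\psi(-ct)\,T(t^{r_0}). \tag{6}$$

### Step 2. The function $T$ is the trace function of a sheaf

Let $\mathcal F_\lambda=[\xi_\lambda t]^*\operatorname{Sym}^{b_\lambda}\mathcal K$, a sheaf on $\mathbb A^1_{L_\lambda}$. Choose a finite extension $k'/k$ containing every $L_\lambda$. On $\mathbb A^1_{k'}$, form
$$\mathcal M=\bigotimes_\lambda\ \bigotimes_{h=0}^{f_\lambda-1}\,[\xi_\lambda^{q^h}t]^*\operatorname{Sym}^{b_\lambda}\mathcal K. \tag{7}$$
The factors belonging to $\lambda$ are the base changes of $\mathcal F_\lambda$ along the $f_\lambda$ embeddings $L_\lambda\to k'$ over $k$. The group $\operatorname{Gal}(k'/k)$ permutes these embeddings, and permuting the factors accordingly descends $\mathcal M$ to $\mathbb A^1_k$. This is the usual tensor induction.

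At any $t\in k$, including $t=0$, Frobenius permutes the stalks of these $f_\lambda$ factors cyclically. Its $f_\lambda$-th power acts on the first of them as $\mathrm{Fr}_{L_\lambda,t}$ acts on $\mathcal F_\lambda$.

Now, linear maps $C_h:V_h\to V_{h+1}$, indexed by $h\in\mathbb Z/f\mathbb Z$, induce an endomorphism of $\bigotimes_hV_h$. Expanding in bases, its trace is
$$\sum_{i_0,\dots,i_{f-1}}\ \prod_h(C_h)_{i_{h+1},i_h}=\operatorname{tr}(C_{f-1}\cdots C_0).$$
Applying this for each $\lambda$ gives $\operatorname{tr}(\mathrm{Fr}_{k,t}\mid\mathcal M)=T(t)$ for all $t\in k$.

By (7) and (K1)–(K3), the sheaf $\mathcal M$ is good, has generic rank $R$, and is mixed of weights $\le(r-1)M$. Its stalk at $0$ is a line, and its slopes are at most $1/r$.

### Step 3. The estimate

By (6), $S$ is the sum over $k$ of the Frobenius traces of
$$\mathcal G=[t^{r_0}]^*\mathcal M\otimes\mathcal L_{-c}.$$
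This sheaf is again good, of generic rank $R$, and mixed of weights $\le(r-1)M$, with $\dim\mathcal G_0=1$. Since $1/r<1$ and $c\ne0$, the lemma shows that its $\pi$-coinvariants vanish. So (2) gives
$$|S|\le(\operatorname{Swan}_\infty\mathcal G-1)\,q^{\frac{(r-1)M+1}2}. \tag{8}$$

It remains to show that $\operatorname{Swan}_\infty\mathcal G\le R-m$. All $R$ slopes of $\mathcal G$ are at most $\max(r_0/r,1)=1$. It therefore suffices to show that at least $m$ of them are $0$. If $p\mid r$, then $m=0$ and there is nothing to prove.

Suppose that $p\nmid r$, so that $r_0=r$ and $c=a$. Given $\xi\in\bar k^\times$, choose $z_0$ with $z_0^r=\xi$. Then $\xi t^r=(z_0t)^r$, and (K3) gives
$$[\xi t^r]^*\mathcal K\cong\bigoplus_{z^r=\xi}\mathcal L_{rz}\qquad\text{on }P_\infty.$$
The monomials in an eigenbasis form an eigenbasis of a symmetric power. Hence, by (7),
$$\mathcal G\cong\bigoplus_Z\mathcal L_{r\Sigma(Z)-a}\qquad\text{on }P_\infty,$$
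where $Z$ runs over the selections. Exactly $m$ of these characters are trivial, as required.

Combining (5) and (8) and dividing by $q$, we find
$$\left|\mathcal N-\frac{|B^\times|^{r-1}}q+\frac{\varepsilon q^A}q\right|\le(R-m-1)\,q^{A-1+\frac{(r-1)M+1}2}=(R-m-1)\,q^{\frac{(r-1)N-1}2}.$$
This proves the theorem. $\blacksquare$
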